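\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathsf F}
\newcommand{\B}{\mathsf B}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The FCC and BCC lattices are locally optimal\\ for Riesz and Yukawa energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the local form of the three-dimensional crystallization conjecture for all Riesz potentials $r^{-s}$, $s>0$, and all Yukawa potentials. In each case the conjectured ground state is a strict local minimizer of the energy among periodic configurations, in a bi-Lipschitz neighborhood that does not depend on the period. For the face-centered cubic lattice this holds at every density and for every non-constant potential $f$ such that $-rf'(r)$ is a completely monotonic function of $r^2$.
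\end{abstract}

\section{Introduction}
A periodic configuration $X\subset\R^3$ is a finite union of cosets of a lattice $\Gamma$. Its energy per point for a pair potential $f$ is
\begin{equation}\label{energy}
\E_f(X):=\frac1{|X/\Gamma|}\sum_{x\in X/\Gamma}\ \sum_{x'\in X\setminus\{x\}}f(|x-x'|).
\end{equation}
When the sum diverges, one adds a uniform neutralizing background, see \eqref{difference}.

For the Riesz potential $r^{-s}$, the crystallization conjecture predicts that $\E_f$ is minimized at fixed density by the body-centered cubic lattice (BCC) if $0<s\le 3/2$, and by the face-centered cubic lattice (FCC) if $s\ge3/2$. We show that, for every $s$, the predicted lattice cannot be improved by a small deformation, however many points per period are allowed to move independently. We prove the same for the Yukawa potentials $e^{-\kappa r}/r$. The global conjecture remains open.

\subsection{The two lattices and their deformations}
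Up to similarity, FCC and BCC are
\[
\F:=\{x\in\Z^3:\ x_1+x_2+x_3\text{ even}\},\qquad
\B:=\{x\in\Z^3:\ x_1\equiv x_2\equiv x_3 \bmod 2\}.
\]
Their densities are $\frac12$ and $\frac14$, and their duals are $\F^*=\frac12\B$ and $\B^*=\frac12\F$. Let $\Lambda$ be a dilate of one of them. Its set $\Sigma$ of shortest non-zero vectors generates it.

A \emph{periodic deformation} of $\Lambda$ is a map $y:\Lambda\to\R^3$ for which there are an integer $N\ge1$ and a matrix $T$ with $|\det T|=1$ such that
\[
y(x+Nz)=y(x)+NTz\qquad(x,z\in\Lambda).
\]
It has \emph{distortion at most} $\varepsilon<1$ if
\begin{equation}\label{bilip}
(1-\varepsilon)|x-x'|\le|y(x)-y(x')|\le(1+\varepsilon)|x-x'|\qquad(x,x'\in\Lambda).
\end{equation}
Then $y(\Lambda)$ is a periodic configuration with the same density as $\Lambda$. This class contains the nearby lattices and all small periodic displacements of the points. It also allows displacements that are large but vary slowly.

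Write $\langle\cdot\rangle$ for the average over $z\in\Lambda/N\Lambda$, and set
\[
\mathrm{Strain}(y):=\min_{R\in O(3)}\ \sum_{e\in\Sigma}\big\langle|y(z+e)-y(z)-Re|^2\big\rangle .
\]
This vanishes only when $y$ is the restriction of an isometry.

\subsection{Main results}
We call a non-constant potential $f$ \emph{admissible} if its virial $-rf'(r)$ is a completely monotonic function of $r^2$. By Bernstein's theorem, this means that for some non-zero positive measure $\mu$ on $[0,\infty)$,
\[
-rf'(r)=2\int e^{-tr^2}\,d\mu(t)<\infty\qquad(r>0).
\]
With $M(a):=\mu([0,a])$, we then have $f(r)-f(1)=\int_0^\infty(e^{-ar^2}-e^{-a})M(a)\frac{da}a$. The Riesz, logarithmic and Yukawa potentials are admissible, with
\begin{equation}\label{examples}
M(a)=\frac{a^{s/2}}{\Gamma(s/2)}\ \text{ for }r^{-s},\qquad
M(a)=\frac12\ \text{ for }-\log r,\qquad
M(a)=\sqrt{\frac a\pi}\,e^{-\kappa^2/(4a)}\ \text{ for }\frac{e^{-\kappa r}}r .
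\end{equation}
Let $\theta_X(a)$ be $1$ plus the energy of $X$ for the potential $e^{-ar^2}$. If $X$ and $\Lambda$ have the same density, we put
\begin{equation}\label{difference}
\E_f(X)-\E_f(\Lambda):=\int_0^\infty\big(\theta_X(a)-\theta_\Lambda(a)\big)M(a)\frac{da}a .
\end{equation}
The integral converges, since $\theta_X-\theta_\Lambda$ is exponentially small in $a$ at infinity and, by Poisson summation, in $1/a$ at zero. It agrees with \eqref{energy} when the sums there converge. For $s\le3$ it is the usual difference of jellium energies, see \cite{Lewin}.

\begin{definition}
$\Lambda$ is \emph{locally optimal} for $f$ if there are $\varepsilon,\gamma>0$ such that every periodic deformation $y$ of distortion at most $\varepsilon$, with any period, satisfies
\[
\E_f(y(\Lambda))-\E_f(\Lambda)\ge\gamma\,\mathrm{Strain}(y).
\]
\end{definition}

\begin{theorem}\label{thmF}
At every density, FCC is locally optimal for every admissible potential. In particular, this holds for $-\log r$, for $r^{-s}$ with any $s>0$, and for $e^{-\kappa r}/r$ with any $\kappa>0$.
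\end{theorem}

\begin{theorem}\label{thmB}
At every density $\rho$, BCC is locally optimal for $-\log r$, for $r^{-s}$ with $0<s\le6$, and for $e^{-\kappa r}/r$ with $0<\kappa\le4\rho^{1/3}$.
\end{theorem}

Among lattices, the minimizer switches from BCC to FCC at $s=3/2$ and at $\kappa\approx1.718\rho^{1/3}$ (references are given below). So for every $s>0$ and every $\kappa>0$, \emph{the best lattice is locally optimal among periodic configurations}.

Some restriction on $f$ is needed in both theorems. FCC is unstable for wide Gaussians, even among lattices \cite{Bet}, so one cannot replace the virial by $f$ itself in the definition of admissibility. Numerically, BCC becomes unstable at $s\approx7.7$ \cite{HYG}.

\begin{remark}
For summable potentials ($s>3$, or Yukawa), the theorems also apply to non-periodic displacements $p:\Lambda\to\R^3$ with $\sup|p|$ small. Let $\Lambda_N$ be the set of lattice points in a fundamental parallelepiped of $N\Lambda$, of fixed shape, and extend $p|_{\Lambda_N}$ periodically. This gives a deformation of small distortion, and one cell interacts with all the others by $o(N^3)$. Hence
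\[
\liminf_{N\to\infty}N^{-3}\sum_{x\ne x'\in\Lambda_N}f\big(|x+p(x)-x'-p(x')|\big)\ge\E_f(\Lambda).
\]
\end{remark}

\subsection{Earlier work and the crystallization conjecture}
We refer to \cite{BL,Lewin} for the conjecture and its history. Its analogues follow from universal optimality in dimensions $8$ and $24$ \cite{CKMRV,PS}, and a proof of universal optimality in the plane appeared this year \cite{OAI}. In dimension three no lattice is universally optimal, and the following is known.
\begin{itemize}
\item The problem \emph{among lattices} was recently solved. After local results of Ennola \cite{Enn} and B\'etermin \cite{Bet}, Luo and Wei \cite{LW1} proved the conjecture of Sarnak and Str\"ombergsson \cite{SS}, which covers $s>3$. Muratov and Novaga \cite{MN} treated $s=1$, and Qiu, Cheng, Hao and Liu \cite{QCHL} treated $0<s\le3$. The Yukawa case is in \cite{LW2}.
\item Beyond lattices, Luo and Wei \cite{LW3} proved that BCC is the global minimizer among configurations with \emph{three points per period}, for $s$ close to $1$.
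\item The stability of cubic crystals under general displacements has been studied since Born's work \cite{Born}. For our potentials, positivity of the phonon spectrum has long been observed numerically \cite{HYG,RKG}. In the mathematical theory of crystal elasticity, such positivity is a hypothesis \cite{EM}.
\item Coulangeon and Sch\"urmann \cite{CS} studied local optimality among periodic sets for lattices whose shells are $4$-designs, which excludes FCC and BCC. Lebl\'e \cite{Leb} proved local optimality of the planar hexagonal lattice under bounded displacements, uniformly in the period. For the quantization energy, local optimality of BCC is studied in \cite{AI}.
\end{itemize}
Our results are local, but they impose no bound on the number of points per period and cover all $s$ and $\kappa$. The numerical input is the evaluation of a few exponentials. We do not compute $\varepsilon$.

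As in \cite{Leb}, we decompose the potential into Gaussians and the displacement into Fourier modes, and Lemmas~\ref{lemF} and~\ref{lemB} are counterparts of the ``periodic $2$-design inequality'' proved there. The difference is that here some of the Gaussians are destabilizing. Their contribution has to be bounded with a nearly sharp constant, for which we use an inequality of Regev and Stephens-Davidowitz \cite{RSD}.

\subsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{prelim} collects the inequalities for lattice sums, and states that phonon stability implies local optimality for short-range potentials.
\item Section~\ref{main} proves a lower bound on the phonon spectrum (Proposition~\ref{phonon}) and deduces both theorems from it.
\item The appendices contain two postponed proofs and the numerical values.
\end{itemize}

\section{Preliminaries}\label{prelim}
Admissibility is invariant under dilations, so from now on $\Lambda$ is $\F$ or $\B$, and $\rho$ is its density. Throughout, $k\in\R^3$ is arbitrary and $v\in\R^3$ is a unit vector. The indices $i,j,l$ are distinct elements of $\{1,2,3\}$, and
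\[
c_i:=\cos k_i,\qquad s_i:=\sin k_i,\qquad \sigma:=\sum_i s_i^2,\qquad m:=\sum_i s_i^2v_i^2 .
\]

\subsection{Shell sums}
Let $\nu_n$ be the number of $x\in\Lambda$ with $|x|^2=n$, and define
\[
W_n:=\sum_{x\in\Lambda,\,|x|^2=n}(1-\cos k\cdot x),\qquad
S_n:=\sum_{x\in\Lambda,\,|x|^2=n}(1-\cos k\cdot x)(x\cdot v)^2 .
\]
The first shell is $n=2$ for $\F$ and $n=3$ for $\B$. The second is $n=4$ for both. Summing over signs gives
\begin{equation}\label{shells}
W_2=4\sum_{i<j}(1-c_ic_j)=4\sigma+2\sum_{i<j}(c_i-c_j)^2,\quad
W_3=8(1-c_1c_2c_3),\quad W_4=4\sigma,\quad S_4=16m .
\end{equation}
All our estimates are expressed in terms of
\[
W:=W_2\quad\text{for }\F,\qquad W:=\max(W_3,W_4)\quad\text{for }\B .
\]
In both cases $W\ge W_4$, and $W\sim4|k|^2$ as $k\to0$.

\begin{lemma}\label{compare}
For all $n$ we have $W_n\le\frac{n\nu_n}{24}W$.
\end{lemma}
\begin{proof}
Fix $x$ with $|x|^2=n$. The average of $\cos k\cdot x$ over sign changes of $x$ is $\prod_i\cos(x_ik_i)$. Let $\iota_i\in\{0,1\}$ be the parity of $x_i$. Since $|\sin qk_i|\le|q||s_i|$ for integers $q$,
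\[
|\cos(x_ik_i)-\cos(\iota_ik_i)|
=2\Big|\sin\frac{(x_i+\iota_i)k_i}2\,\sin\frac{(x_i-\iota_i)k_i}2\Big|
\le\tfrac12(x_i^2-\iota_i)s_i^2 .
\]
All factors lie in $[-1,1]$, so replacing them one at a time gives
\[
1-\prod_i\cos(x_ik_i)\le\Big(1-\prod_{i:\,x_i\text{ odd}}c_i\Big)+\frac12\sum_i(x_i^2-\iota_i)s_i^2 .
\]
Now average over permutations of the coordinates of $x$. Let $o$ be the number of odd coordinates, so that $o\in\{0,2\}$ for $\F$ and $o\in\{0,3\}$ for $\B$. By \eqref{shells}, the first term becomes $0$, $W_2/12$ or $W_3/8$, which is at most $oW/24$. The second becomes $(n-o)W_4/24$. Their sum is at most $nW/24$.
\end{proof}

\subsection{Two-shell inequalities}
For soft potentials the first shell does not resist the shear with $k\parallel(1,1,0)$ and $v\parallel(1,-1,0)$, so it has to be combined with the second. Both inequalities below are asymptotically equalities for this shear as $k\to0$.

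\begin{lemma}\label{lemF}
For $\F$ and $0\le\lambda\le\frac1{24}$, we have $S_2+\lambda S_4\ge(\frac14+2\lambda)W$.
\end{lemma}
\begin{proof}
Let $d_{ij}:=(c_i-c_j)^2$ and $d:=\sum_{i<j}d_{ij}$, so that $W=4\sigma+2d$. Using $2(1-c_ic_j)=s_i^2+s_j^2+d_{ij}$,
\begin{align*}
S_2&=\sum_{i<j}\Big[4(1-c_ic_j)(v_i^2+v_j^2)+8s_is_jv_iv_j\Big]\\
&=2\sum_{i<j}(s_iv_i+s_jv_j)^2+2\sum_{i<j}(s_iv_j+s_jv_i)^2+2\sum_iv_i^2(d_{ij}+d_{il}).
\end{align*}
The first sum equals $m+(\sum s_iv_i)^2\ge m$. The second is non-negative and equals $\sigma-2m+(\sum s_iv_i)^2$, so it is at least $(\frac12+4\lambda)(\sigma-2m)$. The third is at least $d/3$, because $d_{jl}\le2(d_{ij}+d_{il})$. Since $S_4=16m$, we obtain
\[
S_2+\lambda S_4\ge(1+8\lambda)\sigma+\tfrac23d\ge(\tfrac14+2\lambda)(4\sigma+2d).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemB}
For $\B$ and $0\le\lambda\le\frac13$, we have $S_3+\lambda S_4\ge2\lambda W$. Moreover $S_8\ge W_8$.
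\end{lemma}
The proof is in Appendix~\ref{appB}.

\subsection{A variance inequality for lattice Gaussians}
The next lemma is a form of the covariance inequality of Regev and Stephens-Davidowitz \cite{RSD}. We include a short proof, based on their change of variables.

\begin{lemma}\label{variance}
Let $a>0$, $G_a(x):=e^{-a|x|^2}$ and $V:=\theta_\Lambda(a)^{-1}\sum_{x\in\Lambda}(x\cdot v)^2G_a(x)$. Then
\[
\sum_{x\in\Lambda}(1-\cos k\cdot x)(x\cdot v)^2G_a(x)\ge V\sum_{x\in\Lambda}(1-\cos k\cdot x)G_a(x).
\]
\end{lemma}
\begin{proof}
The difference of the two sides, multiplied by $\theta_\Lambda(a)=\sum_xG_a(x)$, is
\[
\frac12\sum_{x,x'\in\Lambda}(\cos k\cdot x-\cos k\cdot x')\big((x'\cdot v)^2-(x\cdot v)^2\big)G_a(x)G_a(x').
\]
The pair $(z,z')=(x+x',x-x')$ runs over all pairs of lattice points that are congruent modulo $2\Lambda$. In these variables the summand factorizes, and the expression becomes
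\[
\sum_{\mathcal C\in\Lambda/2\Lambda}\Big(\sum_{z\in\mathcal C}(z\cdot v)\sin\frac{k\cdot z}2\;G_{a/2}(z)\Big)^2\ge0.\qedhere
\]
\end{proof}

\subsection{From phonon stability to local optimality}
We view potentials as radial functions on $\R^3\setminus\{0\}$. Such a function $g$ is \emph{short-range} if it is smooth and, together with all its derivatives, decays faster than any power. Its phonon form is
\[
\D_g(k,v):=\sum_{x\in\Lambda\setminus\{0\}}(1-\cos k\cdot x)\,\nabla^2g(x)[v,v].
\]
\begin{proposition}\label{nonlinear}
Let $g$ be short-range. If $\D_g\ge\gamma_0W$ for some $\gamma_0>0$ and all $k,v$, then $\Lambda$ is locally optimal for $g$.
\end{proposition}
The proof, in Appendix~\ref{appN}, combines a Taylor expansion with geometric rigidity.

\section{Proof of Theorems \ref{thmF} and \ref{thmB}}\label{main}
The phonon form of $G_a$ is $2aH_a$, where
\[
H_a:=\sum_{x\in\Lambda}(1-\cos k\cdot x)\big(2a(x\cdot v)^2-1\big)G_a(x)=\sum_{n\ge1}e^{-an}(2aS_n-W_n).
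\]
It can be negative. Because $M$ is non-decreasing, what matters for admissible potentials is the integral
\begin{equation}\label{J}
J_t:=\int_t^\infty H_a\,da=\sum_{n\ge1}\Big(A_nS_n-\frac{e^{-tn}}nW_n\Big),
\qquad A_n:=\frac2n\Big(t+\frac1n\Big)e^{-tn}.
\end{equation}
Put $t_\F:=1.2$ and $t_\B:=0.74$, and
\[
\ell_\F(t):=\frac{2t-3}8e^{-2t}+te^{-4t}-1.1\,e^{-6t},\qquad
\ell_\B(t):=te^{-4t}-\frac13e^{-3t}-1.25\,e^{-11t}.
\]

\begin{proposition}\label{phonon}
Let $j_\Lambda(t):=4\cdot10^{-5}$ for $0\le t\le t_\Lambda$, and $j_\Lambda(t):=\ell_\Lambda(t)$ for $t>t_\Lambda$. Then
\[
J_t\ge j_\Lambda(t)\,W\qquad\text{for all $t>0$ and all $k,v$.}
\]
\end{proposition}
For large $t$ we work with the first shells of $\Lambda$. For small $t$ we show that the wide Gaussians cannot use up the margin available at $t_\Lambda$.

\subsection{First case: $t\ge t_\Lambda$}
We prove that
\begin{equation}\label{large}
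J_t\ge\ell_\Lambda(t)\,W\qquad(t\ge t_\Lambda).
\end{equation}
By Appendix~\ref{appC}, for $t\ge t_\Lambda$ we have
\begin{equation}\label{tails}
\frac1{24}\sum_{n\ge6}\nu_ne^{-tn}\le1.1\,e^{-6t}\ \text{ for }\F,\qquad
\frac1{24}\sum_{n\ge11}\nu_ne^{-tn}\le1.25\,e^{-11t}\ \text{ for }\B .
\end{equation}

\paragraph{The lattice $\F$.}
The ratio $A_4/A_2=\frac{4t+1}{8t+4}e^{-2t}$ is decreasing for $t\ge t_\F$, and is less than $0.039<\frac1{24}$ at $t_\F$. So Lemma~\ref{lemF} gives $A_2S_2+A_4S_4\ge(\frac14A_2+2A_4)W$. In \eqref{J} we drop the other $S_n$, which are non-negative, and bound each $W_n$ by Lemma~\ref{compare}:
\[
J_t\ge\Big(\frac{2t+1}8e^{-2t}+\Big(t+\frac14\Big)e^{-4t}-\frac1{24}\sum_{n\ge2}\nu_ne^{-tn}\Big)W .
\]
Since $\nu_2=12$ and $\nu_4=6$, \eqref{large} follows from \eqref{tails}.

\paragraph{The lattice $\B$.}
The ratio $A_4/A_3=\frac{9(4t+1)}{16(3t+1)}e^{-t}$ is decreasing for $t\ge t_\B$, and is less than $0.331<\frac13$ at $t_\B$. So Lemma~\ref{lemB} gives $A_3S_3+A_4S_4\ge2A_4W$. The term $n=8$ in \eqref{J} is non-negative, since $S_8\ge W_8$ and $2t\ge1$. Treating the rest as before,
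\[
J_t\ge\Big(\Big(t+\frac14\Big)e^{-4t}-\frac1{24}\sum_{n\ge3,\ n\ne8}\nu_ne^{-tn}\Big)W .
\]
Since $\nu_3=8$ and $\nu_4=6$, \eqref{large} follows from \eqref{tails}.

\subsection{Second case: $t\le t_\Lambda$}
\paragraph{Step 1. The instability of one Gaussian.}
Let $\beta:=\pi^2/a$ and $\Theta(\beta):=\sum_{\xi\in\Lambda^*}e^{-\beta|\xi|^2}$. Poisson summation gives $\theta_\Lambda(a)=\rho(\beta/\pi)^{3/2}\Theta(\beta)$. By cubic symmetry, the number $V$ of Lemma~\ref{variance} equals $-\theta_\Lambda'/(3\theta_\Lambda)$. Therefore
\[
1-2aV=\frac{2\beta}{3\Theta(\beta)}\sum_{\xi\in\Lambda^*}|\xi|^2e^{-\beta|\xi|^2}\ge0 .
\]
In particular $V\le\frac1{2a}$, and Lemma~\ref{compare} gives
\[
\sum_x(1-\cos k\cdot x)G_a(x)\le\frac W{24}\sum_x|x|^2G_a(x)=\frac{\theta_\Lambda(a)V}8W\le\frac{\theta_\Lambda(a)}{16a}W .
\]
By Lemma~\ref{variance}, $H_a\ge-(1-2aV)\sum_x(1-\cos k\cdot x)G_a(x)$. Hence
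\begin{equation}\label{omega}
H_a\ge-\omega(a)W,\qquad
\omega(a):=\frac{\rho\,\beta^{5/2}}{24\pi^{3/2}a}\sum_{\xi\in\Lambda^*}|\xi|^2e^{-\beta|\xi|^2}.
\end{equation}

\paragraph{Step 2. The total instability.}
Let $b:=\pi^2/t_\Lambda$. Changing variables from $a$ to $\beta$,
\[
\Omega_\Lambda:=\int_0^{t_\Lambda}\omega(a)\,da=\frac\rho{24\pi^{3/2}}\sum_{\xi\ne0}|\xi|^2\int_b^\infty\beta^{3/2}e^{-\beta|\xi|^2}d\beta .
\]
Write $\beta=b(1+u)$ and use $(1+u)^{3/2}\le1+\frac32u+\frac38u^2$ for $u\ge0$. With $\zeta:=b\min_{\xi\ne0}|\xi|^2$, we get
\begin{equation}\label{Omega}
\Omega_\Lambda\le\frac\rho{24}\Big(\frac\pi{t_\Lambda}\Big)^{3/2}\Big(1+\frac3{2\zeta}+\frac3{4\zeta^2}\Big)\big(\Theta(b)-1\big).
\end{equation}

\paragraph{Step 3. Comparison.}
Appendix~\ref{appC} gives
\begin{equation}\label{numbers}
\ell_\F(t_\F)>0.00225,\quad\Omega_\F<0.00205,\qquad
\ell_\B(t_\B)>0.00177,\quad\Omega_\B<0.00173 .
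\end{equation}
By \eqref{large} and \eqref{omega}, for $0<t\le t_\Lambda$ we have $J_t\ge(\ell_\Lambda(t_\Lambda)-\Omega_\Lambda)W\ge4\cdot10^{-5}\,W$. This proves Proposition~\ref{phonon}.\qed

\subsection{Removing the long-range part}
The slowly decaying part of the potential needs no expansion, because it can only favor the lattice.

\begin{proposition}\label{criterion}
Let $f$ be admissible, with measure $\mu$. If $\int j_\Lambda\,d\mu>0$, then $\Lambda$ is locally optimal for $f$.
\end{proposition}
\begin{proof}
For a Schwartz function $\varphi$ and a $\Gamma$-periodic configuration $X$ of density $\rho$, Poisson summation gives
\[
[X,\varphi]:=\frac1{|X/\Gamma|}\sum_{x\in X/\Gamma}\sum_{x'\in X}\varphi(x-x')
=\rho\sum_{\xi\in\Gamma^*}\widehat\varphi(\xi)\,\Big|\frac1{|X/\Gamma|}\sum_{x\in X/\Gamma}e^{2\pi i\xi\cdot x}\Big|^2 .
\]
Fix a smooth radial $\chi:\R^3\to[0,1]$, equal to $1$ near $0$ and supported in $\{|\xi|<\frac12\}$. Define $K_a$ by $\widehat K_a=(1-\chi)\widehat G_a$. The Fourier transform of $G_a-K_a$ is non-negative and vanishes on $\Lambda^*\setminus\{0\}$. Thus $[X,G_a-K_a]\ge\rho\,\widehat G_a(0)=[\Lambda,G_a-K_a]$, that is,
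\begin{equation}\label{drop}
\theta_X(a)-\theta_\Lambda(a)\ge[X,K_a]-[\Lambda,K_a].
\end{equation}
For $0<\eta\le t_\Lambda$, set
\[
g:=\int_\eta^\infty G_aM(a)\frac{da}a+h,\qquad h:=\int_0^\eta K_aM(a)\frac{da}a .
\]
Every Schwartz seminorm of $K_a$ is exponentially small in $1/a$ as $a\to0$. So $h$ is a radial Schwartz function, and it tends to $0$ in the Schwartz topology as $\eta\to0$. Since $M$ grows subexponentially, $g$ is short-range. By \eqref{difference} and \eqref{drop},
\[
\E_f(X)-\E_f(\Lambda)\ge\E_g(X)-\E_g(\Lambda).
\]

It remains to apply Proposition~\ref{nonlinear} to $g$. By Fubini's theorem and Proposition~\ref{phonon}, and since $j_\Lambda$ is constant on $[0,\eta]$,
\[
\D_g-\D_h=2\int_\eta^\infty H_aM(a)\,da=2\int J_{\max(t,\eta)}\,d\mu(t)\ge2W\int j_\Lambda\,d\mu .
\]
Lemma~\ref{compare} gives $|\D_h|\le\frac W{24}\sum_x|x|^2\|\nabla^2h(x)\|$, and this sum tends to $0$ with $\eta$. Hence $\D_g\ge W\int j_\Lambda\,d\mu$ for small $\eta$.
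\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thmF}]
The derivative of $e^{2t}\ell_\F(t)$ is at least $\frac14+(1-2t)e^{-2t}\ge\frac14-e^{-2}>0$, and $\ell_\F(t_\F)>0$. So $j_\F$ is positive on $[0,\infty)$, and Proposition~\ref{criterion} applies to every admissible $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The function $e^{3t}\ell_\B(t)=te^{-t}-\frac13-1.25e^{-8t}$ is positive at $t_\B$, concave on $[t_\B,2]$ and negative on $[2,\infty)$. Hence $\ell_\B$ changes sign exactly once on $[t_\B,\infty)$, from positive to negative, at some $t_1$. Appendix~\ref{appC} gives
\begin{equation}\label{moment}
\int_{t_\B}^\infty t^2\ell_\B(t)\,dt>0 .
\end{equation}
Suppose that $\mu([0,t_\B])>0$, and that $d\mu=t^2\psi(t)\,dt$ on $(t_\B,\infty)$ with $\psi\ge0$ non-increasing. Then
\[
\int j_\B\,d\mu>\int_{t_\B}^\infty t^2\psi(t)\ell_\B(t)\,dt\ge\psi(t_1)\int_{t_\B}^\infty t^2\ell_\B(t)\,dt\ge0,
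\]
and Proposition~\ref{criterion} applies.

All three potentials in \eqref{examples} have $M(t_\B)>0$. For $-\log r$ we have $\psi=0$. For $r^{-s}$, $\psi$ is a multiple of $t^{s/2-3}$, which is non-increasing when $s\le6$. For the Yukawa potential, $\psi$ is a multiple of
\[
\Big(1+\frac{\kappa^2}{2t}\Big)\,t^{-5/2}e^{-\kappa^2/(4t)},
\]
which is non-increasing for $t\ge\kappa^2/10$. At the density $\frac14$ of $\B$, the scale-invariant hypothesis $\kappa\le4\rho^{1/3}$ reads $\kappa^2\le4^{4/3}$, and $4^{4/3}<10\,t_\B$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lemB}}\label{appB}
The shell $n=8$ of $\B$ is twice the first shell of $\F$. Lemma~\ref{lemF} with $\lambda=0$ therefore gives $S_8(k)=4S_2(2k)\ge W_2(2k)=W_8(k)$.

For the main inequality it suffices to take $\lambda=\frac13$, since $S_3\ge0$. Put
\[
w:=1-c_1c_2c_3\in[0,2],\qquad S:=\tfrac18S_3=w+2\sum_{i<j}s_is_jc_l\,v_iv_j,\qquad\Delta:=\sigma-2w .
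\]
By \eqref{shells}, we must show that
\begin{equation}\label{goalB}
S+\tfrac23m\ge\tfrac23\max\big(w,\tfrac12\sigma\big).
\end{equation}

\subsection{First case: $\Delta>0$}
Let $G$ be the symmetric matrix with unit diagonal and $G_{ij}=c_l$. Its $2\times2$ principal minors are the $s_l^2$, and
\[
\det G=1-\sum_ic_i^2+2c_1c_2c_3=\Delta=s_i^2s_j^2-(c_l-c_ic_j)^2 .
\]
So no $s_i$ vanishes, $G$ is positive definite, and $(G^{-1})_{ll}=s_l^2/\Delta$. With $D:=\operatorname{diag}(s_1,s_2,s_3)$, the inverse of $DGD$ has trace $3/\Delta$. Hence
\begin{equation}\label{B1}
S+m=w+v\cdot DGDv\ge w+\tfrac13\Delta .
\end{equation}

Choose one vector from each opposite pair in the first shell, and label them $e_1,\dots,e_4$ so that the numbers $b_q:=1-\cos k\cdot e_q$ are non-decreasing in $q$. The classical factorization
\[
\Delta=4\sin\tfrac{k_1+k_2+k_3}2\,\sin\tfrac{-k_1+k_2+k_3}2\,\sin\tfrac{k_1-k_2+k_3}2\,\sin\tfrac{k_1+k_2-k_3}2
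\]
gives $\Delta^2=b_1b_2b_3b_4\le4b_1b_2$. Since $\sum_q(e_q\cdot v)^2=4$ and $(e_1\cdot v)^2\le3$,
\begin{equation}\label{B2}
S=\frac14\sum_qb_q(e_q\cdot v)^2\ge\frac{3b_1+b_2}4\ge\frac{\sqrt3}2\sqrt{b_1b_2}\ge\frac13\Delta .
\end{equation}
Two thirds of \eqref{B1} plus one third of \eqref{B2} give $S+\frac23m\ge\frac23w+\frac13\Delta=\frac13\sigma$, which is \eqref{goalB}.

\subsection{Second case: $\Delta\le0$}
Now $\sigma\le2w$. If $w=0$, both sides of \eqref{goalB} vanish, so assume $w>0$. We must show that the matrix $K$ with
\[
K_{ii}=\tfrac13(w+2s_i^2),\qquad K_{ij}=s_is_jc_l
\]
is positive semidefinite, and we check its principal minors. The diagonal is positive. Since $w\ge\sigma/2\ge|s_is_j|$,
\[
K_{ii}K_{jj}\ge\tfrac19(w+2|s_is_j|)^2\ge s_i^2s_j^2\ge K_{ij}^2 .
\]
With $\sigma_2:=\sum_{i<j}s_i^2s_j^2$ and $\sigma_3:=s_1^2s_2^2s_3^2$, expanding the determinant gives
\[
27\det K=w^3+2w^2\sigma-5w\sigma_2+(8+18\sigma-27w)\sigma_3 .
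\]
Let $z:=\sigma/w\in[0,2]$.
\begin{itemize}
\item Suppose $z\ge\frac32$. Then $18\sigma\ge27w$. Schur's inequality $4\sigma\sigma_2\le\sigma^3+9\sigma_3$ yields
\[
27\det K\ge\frac{w^3}4(2-z)(2+5z)+\Big(8-\frac{45}{4z}\Big)\sigma_3\ge0 .
\]
\item Suppose $z\le\frac32$. Since $w\le2$, we have $8+18\sigma-27w\ge36z-46$. Using $\sigma_2\le\sigma^2/3$ and $\sigma_3\le\sigma^3/27$,
\[
\frac{27\det K}{w^3}\ge\Big(1+2z-\frac53z^2\Big)-\frac{z^3}{27}\max(46-36z,0).
\]
The first term is positive on $[0,\frac32]$ and is at least $\frac{19}{27}$ on $[0,\frac43]$. The subtracted term vanishes for $z\ge\frac43$, and its maximum, attained at $z=\frac{23}{24}$, is less than $\frac{11}{27}$.
\end{itemize}
Thus $\det K\ge0$ in both cases.\qed

\section{Proof of Proposition \ref{nonlinear}}\label{appN}
Let $y$ be a periodic deformation with data $N,T$ and small distortion $\varepsilon\le\frac12$. All constants below depend only on $g$ and $\Lambda$. Matrices carry the Frobenius norm. For $p:\Lambda\to\R^3$ with periodic increments, write
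\[
\delta_xp(z):=p(z+x)-p(z),\qquad\|\delta p\|_r^r:=\sum_{e\in\Sigma}\langle|\delta_ep|^r\rangle\qquad(r=2,3).
\]
Every $x\in\Lambda$ is a sum of at most $C|x|$ vectors of $\Sigma$, so
\begin{equation}\label{path}
\langle|\delta_xp|^r\rangle\le C|x|^r\|\delta p\|_r^r .
\end{equation}

We use the rigidity theorem of Friesecke, James and M\"uller \cite{FJM} in its $L^3$ form \cite[Section 2.4]{CoS}: \emph{if $U\subset\R^3$ is a bounded Lipschitz domain and $y\in W^{1,3}(U;\R^3)$, there is $R_0\in SO(3)$ such that
\[
\|\nabla y-R_0\|_{L^3(U)}\le C_U\|\dist(\nabla y,SO(3))\|_{L^3(U)}.
\]
The constant $C_U$ depends only on $U$ and is invariant under dilations of $U$.}

\paragraph{Step 1. Removing a rotation.}
Fix a basis of $\Lambda$, its parallelepiped $\Pi$, and the corresponding Kuhn triangulation of $\R^3$. Extend $y$ affinely on each tetrahedron. By \eqref{bilip}, $\dist(\nabla y,O(3))\le C\varepsilon$. On the five vertices of two adjacent tetrahedra, $y$ is close to a single isometry when $\varepsilon$ is small, by compactness. So $\det\nabla y$ has constant sign. Composing with a reflection if necessary, we may assume that $\dist(\nabla y,SO(3))\le C\varepsilon$.

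Apply the rigidity theorem on $U=N\Pi$, with normalized Lebesgue measure. The mean of $\nabla y$ on $U$ is $T$, so $|T-R_0|\le\|\nabla y-R_0\|_{L^3}\le C\varepsilon$. In particular $\det T=1$. Write the polar decomposition $T=R(I+L)$, with $L$ symmetric. As $R$ is the rotation closest to $T$, we have $|L|=|T-R|\le|T-R_0|$. Therefore $\|\nabla y-R\|_{L^3}\le3\|\nabla y-R_0\|_{L^3}$, and
\[
\|\nabla y-R\|_{L^3}^3\le C\|\dist(\nabla y,SO(3))\|_{L^3}^3\le C\varepsilon\|\nabla y-R\|_{L^2}^2 .
\]
Let $p(x):=R^{-1}y(x)-x$. The norms $\|\nabla p\|_{L^r}$ and $\|\delta p\|_r$ are equivalent, uniformly in $N$. One direction is \eqref{path}, and the other follows by joining the ends of each $e\in\Sigma$ along edges of the triangulation. Moreover $p(x)=Lx+q(x)$ with $q$ periodic, so $\langle\delta_xp\rangle=Lx$. Consequently
\begin{equation}\label{cubic}
|L|^3\le C\|\delta p\|_3^3\le C'\varepsilon\|\delta p\|_2^2,\qquad
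\|\delta p\|_2^2=\sum_{e\in\Sigma}|Le|^2+\|\delta q\|_2^2 .
\end{equation}

\paragraph{Step 2. Taylor expansion.}
We have $\E_g(y(\Lambda))=\sum_{x\ne0}\langle g(x+\delta_xp)\rangle$, and $|x+\delta_xp|\ge|x|/2$ by \eqref{bilip}. Whenever $x\in\Lambda\setminus\{0\}$ and $|x+u|\ge|x|/2$,
\[
\Big|g(x+u)-g(x)-\nabla g(x)\cdot u-\tfrac12\nabla^2g(x)[u,u]\Big|\le C|x|^{-10}|u|^3 .
\]
For $|u|\le|x|/2$ this is Taylor's formula. For larger $u$, each of the four terms obeys the bound. Using \eqref{path} and $\langle\delta_xq\rangle=0$, we obtain
\begin{equation}\label{taylor}
\E_g(y(\Lambda))-\E_g(\Lambda)=\mathrm{Per}+\mathrm{Lin}+O(\|\delta p\|_3^3),
\end{equation}
where
\[
\mathrm{Per}:=\frac12\sum_{x\ne0}\big\langle\nabla^2g(x)[\delta_xq,\delta_xq]\big\rangle,\qquad
\mathrm{Lin}:=\sum_{x\ne0}\Big(\nabla g(x)\cdot Lx+\frac12\nabla^2g(x)[Lx,Lx]\Big).
\]

\paragraph{Step 3. The periodic part.}
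Expand $q(z)=\sum_k\widehat q(k)e^{ik\cdot z}$ on $\Lambda/N\Lambda$. Use Plancherel's identity, and apply the hypothesis to the real and imaginary parts of each $\widehat q(k)$. Since $W(k)\ge\sum_{e\in\Sigma}(1-\cos k\cdot e)$, this gives
\[
\mathrm{Per}\ge\gamma_0\sum_kW(k)|\widehat q(k)|^2\ge\frac{\gamma_0}2\|\delta q\|_2^2 .
\]

\paragraph{Step 4. The linear part.}
Write $g(x)=\phi(|x|^2)$. By cubic symmetry, $\sum_{x\ne0}\phi'(|x|^2)xx^{\mathsf T}=PI$ for some scalar $P$. Thus
\[
\mathrm{Lin}=P(2\tr L+|L|^2)+2\sum_{x\ne0}\phi''(|x|^2)(x\cdot Lx)^2 .
\]
The constraint $\det(I+L)=1$ gives $2\tr L=|L|^2+O(|L|^3)$. If $L_0$ is the traceless part of $L$, it follows that $L-L_0=O(|L|^2)$ and
\[
\mathrm{Lin}=Q(L_0)+O(|L|^3),\qquad Q(Z):=2P|Z|^2+2\sum_{x\ne0}\phi''(|x|^2)(x\cdot Zx)^2 .
\]
The form $Q$ is invariant under conjugation by signed permutation matrices. On traceless symmetric matrices it is therefore $Q_1\sum_iZ_{ii}^2+Q_2\sum_{i\ne j}Z_{ij}^2$ for two constants $Q_1,Q_2$. For orthonormal vectors $u,v$ and $Z=\frac12(uv^{\mathsf T}+vu^{\mathsf T})$,
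\[
Q(Z)=\frac12\sum_{x\ne0}(u\cdot x)^2\nabla^2g(x)[v,v]=\lim_{\tau\to0}\tau^{-2}\D_g(\tau u,v)\ge4\gamma_0 .
\]
Taking $u,v=(1,\pm1,0)/\sqrt2$ gives $Q_1>0$, and taking two coordinate vectors gives $Q_2>0$. Hence $\mathrm{Lin}\ge\gamma_1|L|^2-C|L|^3$ with $\gamma_1>0$.

\paragraph{Step 5. Conclusion.}
Inserting Steps 3 and 4 in \eqref{taylor} and using \eqref{cubic}, we find $\gamma_2>0$ such that
\[
\E_g(y(\Lambda))-\E_g(\Lambda)\ge(\gamma_2-C\varepsilon)\|\delta p\|_2^2 .
\]
Since $\|\delta p\|_2^2\ge\mathrm{Strain}(y)$, it remains to take $\varepsilon$ small.\qed

\section{Numerical values}\label{appC}
The non-empty shells of $\F$ with $0<n<12$, and of $\B$ with $0<n<19$, are
\[
\begin{array}{c|ccccc}
n&2&4&6&8&10\\\hline
\nu_n\text{ for }\F&12&6&24&12&24
\end{array}
\qquad\qquad
\begin{array}{c|cccccc}
n&3&4&8&11&12&16\\\hline
\nu_n\text{ for }\B&8&6&12&24&8&6
\end{array}
\]
Two coordinates of a vector in a shell determine the third up to sign, so $\nu_n\le2(2\sqrt n+1)^2\le12n$ for $n\ge5$. For $n_0\ge5$ and $0<q<1$, this gives
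\begin{equation}\label{rest}
\sum_{n\ge n_0}\nu_nq^n\le12\,q^{n_0}\,\frac{n_0-(n_0-1)q}{(1-q)^2}.
\end{equation}

\paragraph{The bounds \eqref{tails}.}
After division by $e^{-6t}$, respectively $e^{-11t}$, the sums decrease in $t$. So it suffices to take $q=e^{-t_\Lambda}$. By \eqref{rest} with $n_0=12$, respectively $n_0=19$, the quotients are at most
\[
1+\tfrac12q^2+q^4+9q^6<1.07\quad(q\approx0.301194),\qquad
1+\tfrac13q+\tfrac14q^5+20q^8<1.22\quad(q\approx0.477114).
\]

\paragraph{The bounds \eqref{numbers}.}
With each term rounded to six decimals,
\[
\ell_\F(t_\F)\approx-0.006804+0.009876-0.000821,\qquad
\ell_\B(t_\B)\approx0.038346-0.036203-0.000365 .
\]
To seven decimals the values are $0.0022506$ and $0.0017784$.

In \eqref{Omega}, $\Theta(b)=\sum_n\nu_nq^n$ with $q=e^{-b/4}$, where the $\nu_n$ are those of the \emph{other} lattice. Keeping its first two shells and bounding the rest by \eqref{rest}, we find
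\[
\begin{array}{c|c|c|c|c|c|c}
\Lambda&\rho/24&\zeta&(\pi/t_\Lambda)^{3/2}&1+\frac3{2\zeta}+\frac3{4\zeta^2}&\Theta(b)-1&\Omega_\Lambda\\\hline
\F&1/48&3b/4\approx6.16850&<4.236&<1.263&<0.01838&<0.002049\\
\B&1/96&b/2\approx6.66865&<8.748&<1.242&<0.01526&<0.001728
\end{array}
\]

\paragraph{The bound \eqref{moment}.}
With $t=t_\B$, the integral equals
\[
e^{-4t}\Big(\frac{t^3}4+\frac{3t^2}{16}+\frac{3t}{32}+\frac3{128}\Big)
-\frac{e^{-3t}}3\Big(\frac{t^2}3+\frac{2t}9+\frac2{27}\Big)
-1.25\,e^{-11t}\Big(\frac{t^2}{11}+\frac{2t}{121}+\frac2{1331}\Big),
\]
which exceeds $0.01537-0.01525-0.00003>0$.

\end{document}
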